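\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Curtis-Tits amalgams with triangles]{A classification of simply laced Curtis-Tits amalgams, triangles included}
\author{Claude}
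\date{Autonomous unpublished manuscript}

\begin{abstract}
Blok and Hoffman classified the non-collapsing Curtis-Tits amalgams over a field with at least four elements whose diagram is simply laced and has no triangles. Their classification and its later extensions rest on a compatibility condition between rank two groups, known as property (D), which the absence of triangles guarantees.

We classify the non-collapsing Curtis-Tits amalgams over the same fields for all connected simply laced diagrams, without assuming property (D). In characteristic two the property turns out to be automatic. In every other characteristic it can fail, but only for finitely many amalgams. Their diagrams are complete multipartite, with at most seven parts of at most four vertices each, and they all arise from one configuration of subgroups of $\Spin_8$.
\end{abstract}
\maketitle

\section{Introduction}
The Curtis-Tits theorem \cite{Cur,Ti74} recovers a Chevalley group from the amalgam of its fundamental subgroups of rank one and two. Abramenko and M\"uhlherr \cite{AM} proved the analogous statement for $2$-spherical groups of Kac-Moody type. To recognize a group by means of these theorems one needs to know in how many ways the small subgroups can be glued together, and which of the gluings occur in a non-trivial group.

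Blok and Hoffman \cite{BH1} answered the first question for simply laced diagrams without triangles, in terms of homomorphisms from the fundamental group of the diagram to $\ZZ_2\times\Aut(k)$. This parallels the work of Tits \cite{Ti92} and M\"uhlherr \cite{Mu} on Moufang foundations. Completions of these amalgams were constructed in \cite{BH2,BH3}. Over finite fields, Blok, Hoffman and Shpectorov \cite{BHS} extended the classification to $3$-spherical diagrams, and completions are given in \cite{BH4}.

A simply laced diagram is $3$-spherical exactly when it has no triangles, so all of these classifications exclude triangles. The hypothesis enters at the very first step. Every edge at a vertex singles out a torus in the vertex group, and an observation going back to Bennett and Shpectorov \cite{BS} shows that two such tori agree if the other ends of the two edges are not adjacent. The amalgam has \emph{property (D)} if at each vertex all of these tori agree. It is pointed out in \cite{BH3} that much of the theory survives in the presence of triangles if property (D) is assumed. Here we determine what happens when it is not.

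\medskip
In what follows $k$ is a commutative field with $|k|\ge4$, and $\Gamma=(I,E)$ is a finite connected simple graph with at least two vertices. A Curtis-Tits (CT) amalgam has a group $\SL_2(k)$ for each vertex. Two of these form a standard pair in $\SL_3(k)$ if the vertices are adjacent, and generate their direct product otherwise. A \emph{CT-structure} is a CT amalgam with a non-trivial completion. We call it \emph{exceptional} if it does not have property (D). Isomorphisms are understood to preserve types. Section~\ref{sec:ct} has the details.

Fix an elementary abelian group $M$ of order $32$ and a subgroup $M_0$ of order $4$. A \emph{labelling} of $\Gamma$ is an injective map $\lambda\colon I\to M\setminus M_0$ such that
\begin{itemize}
\item[(L1)] $\{i,j\}\in E$ if and only if $\lambda(i)M_0\ne\lambda(j)M_0$;
\item[(L2)] $\lambda(I)$ and $M_0$ together generate $M$.
\end{itemize}
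Two labellings are \emph{equivalent} if they differ by an automorphism of $M$ that stabilizes $M_0$.

\begin{mainthm}\label{thm:main}
Let $\Gamma$ be any connected simply laced diagram and let $|k|\ge4$.
\begin{itemize}
\item[\rm(a)] No CT amalgam with property (D) collapses. The isomorphism classes of these amalgams over $k$ with diagram $\Gamma$ correspond bijectively to the conjugacy classes of homomorphisms $\pi(\Gamma,i_0)\to\ZZ_2\times\Aut(k)$.
\item[\rm(b)] If $k$ has characteristic $2$, there are no exceptional CT-structures.
\item[\rm(c)] Let $k$ have characteristic different from $2$. If $-1$ is a square in $k$, the isomorphism classes of exceptional CT-structures over $k$ with diagram $\Gamma$ correspond bijectively to the equivalence classes of labellings of $\Gamma$. If $-1$ is not a square, the same holds with the labellings whose image meets exactly three cosets of $M_0$. Every exceptional CT-structure has a non-trivial completion inside the split group $\Spin_8(k)$.
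\end{itemize}
\end{mainthm}

Here $\pi(\Gamma,i_0)$ is the fundamental group of the graph. For diagrams without triangles, part (a) is the main theorem of \cite{BH1} together with the existence theorem of \cite{BH3}. (The statement in \cite{BH1} has to be read up to conjugacy, which matters only if $\Aut(k)$ is not abelian.) The general case of (a) uses the same ideas, and we include a short proof. The new content lies in (b) and (c).

\begin{maincor}\label{cor:D}
There is a CT-structure over $k$ with diagram $\Gamma$ that violates property (D) if and only if $\operatorname{char}k\ne2$ and $\Gamma$ is a complete multipartite graph with $p$ parts, each of size at most $4$, where $3\le p\le7$ if $-1$ is a square in $k$, and $p=3$ otherwise.
\end{maincor}

This is immediate from Theorem~\ref{thm:main}. For example, if $\operatorname{char}k\neq2$ the triangle $\widetilde A_2$ carries exactly one exceptional CT-structure. When there are enough labels we can also identify the universal completion.

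\begin{maincor}\label{cor:spin}
Let $\operatorname{char}k\ne2$ and $|k|\ge7$. If the labels of an exceptional CT-structure generate $M$, then its universal completion is $\Spin_8(k)$.
\end{maincor}

We do not determine the universal completions of the remaining exceptional structures.

Our main tool is the following remark: in a triangle, the two tori that normalize one vertex group generate a subgroup of the opposite edge group, and this subgroup can be computed. Outside characteristic $2$ we combine this with the action of the central involutions of the vertex groups, a device familiar from Aschbacher's work on fundamental subgroups \cite{As}. The group $M$ appears in $\Spin_8$ as the product of the center with the classical non-toral subgroup $2^3$ of $G_2$ \cite{BoSe}.

Section~\ref{sec:ct} contains the definitions and the reduction to triangles. Parts (a) and (b) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:D} and~\ref{sec:two}. In Section~\ref{sec:exc} we analyze an arbitrary completion of an exceptional structure. In Section~\ref{sec:spin} we construct the examples and prove part (c) and Corollary~\ref{cor:spin}.

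\section{CT-structures}\label{sec:ct}
We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$, and $\omega$ denotes the transpose-inverse map. We use the following classical facts freely (see \cite{Di}). The groups $\SL_2(k)$ and $\SL_3(k)$ are perfect and their proper normal subgroups are central. Each of $\SL_2(k)$, $\PSL_2(k)$, $\PGL_2(k)$ has automorphism group $\PGaL_2(k)$. Each of $\SL_3(k)$, $\PSL_3(k)$ has automorphism group $\PGaL_3(k)\rtimes\gen\omega$. We also note that
\begin{equation}\label{eq:inv}
s\mapsto s^{-1}\text{ is not induced by a field automorphism if }|k|>4,
\end{equation}
since $(1+s)^{-1}=1+s^{-1}$ forces $s^2+s+1=0$.

If $X\cong\SL_2(k)$, the root groups of $X$ are the points of a projective line. We write $\PGL(X)$ for the normal subgroup $\PGL_2(k)$ of $\Aut(X)$. A \emph{frame} is a set of two points of the line. Its pointwise stabilizer in $X$ is its \emph{torus}, and its pointwise stabilizer in $\PGL(X)$ is its \emph{full torus}. An element of $X$ interchanging the two points is a \emph{Weyl element} of the frame. A full torus is transitive on the remaining points, of which there are at least three. Hence
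\begin{equation}\label{eq:frame}
\text{a full torus stabilizes no frame other than its own.}
\end{equation}

Let $S=\SL_3(k)$ act on the basis $e_1,e_2,e_3$, and let $U_{rs}$ be its elementary root groups. Let $S_1,S_2,S_3$ be the block subgroups $\SL_2(k)$ on $\gen{e_1,e_2}$, $\gen{e_2,e_3}$ and $\gen{e_1,e_3}$ respectively.

\begin{definition}
Subgroups $X,Y$ of a group $G$ form a \emph{standard pair} if some homomorphism $f\colon S\to G$, called a \emph{chart}, maps $S_1$ and $S_2$ isomorphically onto $X$ and $Y$. We then put
\[D_X^Y=N_X(Y),\qquad F_X^Y=\{f(U_{12}),f(U_{21})\},\qquad X+Y=f(S_3).\]
\end{definition}

The notion is symmetric in $X$ and $Y$, and so is $X+Y$. A chart has central kernel, so two charts of one pair induce an automorphism of $\PSL_3(k)$. Lifting it and using that $S,S_1,S_2$ are perfect, we see that the charts differ by an automorphism of $S$ stabilizing $S_1$ and $S_2$. The group of such automorphisms is generated by the diagonal automorphisms, the field automorphisms and $\omega$. In particular $F_X^Y$ and $X+Y$ do not depend on the chart. The next lemma is read off from $3\times3$ matrices.

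\begin{lemma}\label{lem:pair}
Let $X,Y$ be a standard pair.
\begin{itemize}
\item[\rm(a)] $D_X^Y$ is the torus of $F_X^Y$, and $D_Y^X$ induces on $X$ the full torus of $F_X^Y$.
\item[\rm(b)] Each member of $F_X^Y$ commutes with exactly one member of $F_Y^X$.
\item[\rm(c)] If $w$ is a Weyl element of $F_X^Y$, then $Y^w=X+Y$. The pair $X,X+Y$ is standard, $F_X^{X+Y}=F_X^Y$, $X+(X+Y)=Y$ and $D_{X+Y}^X=D_{X+Y}^Y\le D_X^YD_Y^X$.
\item[\rm(d)] Let $\operatorname{char}k\ne2$ and let $z_X$ denote the central involution of $X$. Then $z_Xz_Y=z_Yz_X=z_{X+Y}$, and $z_Y$ induces on $X$ the unique involution in the full torus of $F_X^Y$.
\end{itemize}
\end{lemma}

\begin{definition}
A \emph{CT amalgam} $\cA$ with diagram $\Gamma$ consists of groups $G_i=\SL_2(k)$ and $G_{ij}=G_{ji}$ and monomorphisms $\varphi_{ij}\colon G_i\to G_{ij}$, for distinct $i,j\in I$, as follows. If $\{i,j\}\in E$, then $G_{ij}=S$ and the images of $\varphi_{ij},\varphi_{ji}$ are $S_1,S_2$ in some order. Otherwise $G_{ij}=G_i\times G_j$ with the natural inclusions.

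A \emph{completion} is a group generated by homomorphic images of the $G_i$ and $G_{ij}$, the homomorphisms being compatible with the $\varphi_{ij}$. For an edge $\{i,j\}$, let $F_i^j$ be the frame of $G_i$ given by the standard pair in $G_{ij}$. The amalgam has \emph{property (D)} if $F_i^j$ depends only on $i$.
\end{definition}

In \cite{BH1} central products are also allowed at non-edges. Such an amalgam is a quotient of one of ours, and we follow \cite{BH3,BHS} in classifying the latter.

\begin{definition}
A \emph{system} in a group $G$ is a set $\Omega$ of subgroups isomorphic to $\SL_2(k)$, any two of which either commute or form a standard pair. In the second case they are \emph{adjacent}, and we require the resulting graph to be connected.
\end{definition}

Choosing charts turns a system into a CT amalgam, unique up to isomorphism. An \emph{isomorphism of systems} is an isomorphism of their graphs together with an isomorphism of these amalgams over it.

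Conversely, take a non-trivial completion of $\cA$. If it were not injective on $G_i$, it would kill $G_{ij}$ for every edge $\{i,j\}$, because $S_1$ and $S_2$ meet $Z(S)$ trivially. By connectedness it would then be trivial. So the images of the $G_i$ form a system, whose amalgam is $\cA$.

Part (a) of the next lemma is the observation from \cite{BS,BH1} mentioned in the introduction.

\begin{lemma}\label{lem:triangle}
Let $Y$ and $W$ be distinct neighbours of $X$ in a system.
\begin{itemize}
\item[\rm(a)] If $Y$ and $W$ commute, then $F_X^Y=F_X^W$.
\item[\rm(b)] If $Y$ and $W$ are adjacent and $F_X^Y=F_X^W$, then $F_Y^X=F_Y^W$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), $D_Y^X$ commutes with $D_W^X$ and so stabilizes $F_X^W$. In (b), $D_X^Y=D_X^W$ normalizes $Y$ and $W$ and so stabilizes $F_Y^W$. Now apply Lemma~\ref{lem:pair}(a) and \eqref{eq:frame}.
\end{proof}

Thus in a triangle the two frames agree at every vertex or at none. In the second case we call the triangle, and any system containing it, \emph{exceptional}. By (a), a CT-structure is exceptional if and only if its system in a non-trivial completion is.

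\section{Property (D) and the fundamental group}\label{sec:D}
Order $I$. For an edge $\{i,j\}$ with $i<j$, let $\psi_{ij}$ and $\psi_{ji}$ be the block embeddings of $\SL_2(k)$ onto $S_1$ and $S_2$. Every CT amalgam is isomorphic to an amalgam $\cA_\delta$ with $\varphi_{ij}=\psi_{ij}\circ\delta_{ij}$, where $\delta_{ij}\in\PGaL_2(k)$. Here $F_i^j=\delta_{ij}^{-1}\{0,\infty\}$, where $\{0,\infty\}$ is the frame of the diagonal torus.

Let $T$ be the full torus of $\{0,\infty\}$ and let $\bA=\gen\omega\times\Aut(k)$. The stabilizer of $\{0,\infty\}$ in $\PGaL_2(k)$ is $T\rtimes\bA$. The automorphisms of $S$ stabilizing $S_1$ and $S_2$ induce on them exactly the pairs $(ta,t'a)$ with $t,t'\in T$ and $a\in\bA$. Therefore $\cA_\delta\cong\cA_{\delta'}$ if and only if
\begin{equation}\label{eq:iso}
\delta'_{ij}=t_{ij}\,a_{ij}\,\delta_{ij}\,g_i
\end{equation}
for some $t_{ij}\in T$, $a_{ij}=a_{ji}\in\bA$ and $g_i\in\PGaL_2(k)$.

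The first half of the following proof is a condensed form of the argument of \cite{BH1}. The second half varies the use of coverings in \cite{Mu,BH3}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\cA_\delta$ has property (D), then by \eqref{eq:iso} we may assume that all $\delta_{ij}$ lie in $\bA$. Conversely every such $\delta$ gives property (D). If $\delta$ and $\delta'$ take values in $\bA$ and satisfy \eqref{eq:iso}, then $g_i\in T\rtimes\bA$. Reducing modulo $T$ we may take $t_{ij}=1$ and $g_i\in\bA$. The elements $c_{ij}=\delta_{ij}^{-1}\delta_{ji}=c_{ji}^{-1}$ determine $\delta$ exactly up to the choice of the $a_{ij}$, and the $g_i$ replace $c_{ij}$ by $g_i^{-1}c_{ij}g_j$. We can thus make $c_{ij}=1$ on a spanning tree, after which only simultaneous conjugation remains. The edges outside the tree freely generate $\pi(\Gamma,i_0)$, and the bijection follows.

Now let $\cA$ have property (D). Copy its vertex groups, edge groups and inclusion maps to the universal cover $\widetilde\Gamma$, a locally finite tree. Let $\widetilde G$ be the universal completion of the resulting CT amalgam. On each finite subtree the amalgam is isomorphic to the one with $\delta=1$. That amalgam maps to the split simply connected Kac-Moody group of the subtree, injectively on vertex groups \cite{Ti87}. Passing to the direct limit, we see that the vertex groups embed in $\widetilde G$.

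Let $J$ be a vertex or an edge of $\Gamma$, and let $g\in G_J$. The lifts of $J$ are disjoint and no edge joins two of them, so the copies of $g$ at these lifts commute in $\widetilde G$. By local finiteness, each element of $\widetilde G$ commutes with all but finitely many of them. Conjugation by their formal product is therefore well defined, and we obtain homomorphisms $G_J\to\Aut(\widetilde G)$. They are compatible with the $\varphi_{ij}$, as each lift of $i$ lies on exactly one lift of the edge $\{i,j\}$. Non-adjacent vertices give commuting images. Finally, $G_i$ acts on each of its copies by conjugation, so this completion is non-trivial.
\end{proof}

\section{Triangles in characteristic two}\label{sec:two}
Suppose that $\{X_1,X_2,X_3\}$ is an exceptional triangle and that $\operatorname{char}k=2$. Take a chart for $X_2,X_3$. Let $A\le S_1$ and $B\le S_2$ correspond to $N_{X_2}(X_1)$ and $N_{X_3}(X_1)$. These are split tori and neither is diagonal. The group $H=\gen{A,B}\le S$ acts on $X_1$ through the chart, and therefore
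\begin{equation}\label{eq:meet}
H\cap S_1=A,\qquad H\cap S_2=B.
\end{equation}
The two lemmas of this section together prove Theorem~\ref{thm:main}(b).

\begin{lemma}
We have $|k|=4$.
\end{lemma}
\begin{proof}
Assume $|k|>4$. We work in the projective plane. Let $p_\pm$ be the fixed points of $A$ on the line $e_1e_2$, and $r_\pm$ those of $B$ on $e_2e_3$. Then $A$ has weights $1,-1,0$ at $p_+,p_-,e_3$, and $B$ has the same weights at $r_+,r_-,e_1$. Put $\mathcal P=\{p_+,p_-,r_+,r_-\}$.

\emph{Step 1. We may assume that the $H$-orbit of $e_1$ or of $e_3$ meets $\mathcal P$.}
This is clear if $A$ fixes the point $e_1$ or $B$ fixes the point $e_3$. If one of them fixes the point $e_2$, then composing the chart with $\omega$ reduces to that case. So suppose that $\mathcal P$ contains none of $e_1,e_2,e_3$.

Let $\hat A=N_{S_1}(A)$ and $\hat B=N_{S_2}(B)$. In coordinates for $p_+,p_-,e_3$, the elements of $\hat A\setminus A$ are the transvections
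\[n_u\colon(x,y,z)\mapsto(uy,u^{-1}x,z),\qquad u\in k^*.\]
Every point of $e_1e_2$ other than $p_\pm$ is fixed by one of them. So $\hat A$ meets $U_{12}$ and $U_{21}$ non-trivially, and likewise $\hat B$ meets $U_{23}$ and $U_{32}$ non-trivially. The subring of $k\times k$ generated by all $(s,s^{-1})$ projects onto both factors. By \eqref{eq:inv} it is not the graph of an automorphism, so it is $k\times k$. Hence, in a natural $S_1$-module, the $A$-orbit of a non-zero vector that is not an eigenvector of $A$ generates the whole module additively. Applying this to $U_{13}U_{23}$ and $U_{31}U_{32}$, we get $\gen{\hat A,\hat B}=S$.

We claim that $n_uP$ lies in the $H$-orbit of $P$ for every point $P=(x:y:z)$ other than $p_\pm$. If $xy\ne0$, it lies in the $A$-orbit. If $x=y=0$, it equals $P$. Otherwise $P$ and $n_uP$ lie on the lines $e_3p_+$ and $e_3p_-$. With its two named points removed, each of these lines is an $A$-orbit, and it meets the $B$-orbit $e_1r_+\setminus\{e_1,r_+\}$. This proves the claim, and the same argument applies to $\hat B$. Now move $e_3$ to $p_+$ by a word in $\hat A\cup\hat B$. Up to and including its first arrival in $\mathcal P$, the point stays in the $H$-orbit of $e_3$.

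\emph{Step 2. Some Borel subgroup of $S$, with unipotent radical $U$, has the form $KU$ with $K\le H$.}
By Step 1 there are a point $P$ and tori $C,C'$ fixing it, each $H$-conjugate to $A$ or $B$, such that $C$ has weight $\pm1$ and $C'$ has weight $0$ at $P$. On the pencil of lines through $P$, the group $C$ fixes two lines $m_1,m_2$ and is transitive on the others. The group $C'$ fixes two lines $m_1',m_2'$, and its other orbits have more than two elements. If the two pairs are disjoint, then $C'$ moves $m_1$ outside $\{m_1,m_2\}$, and $C$ moves the result to $m_1'$. So after conjugating $C$ in the stabilizer $H_P$ we may assume that $C$ and $C'$ fix a common flag at $P$. Let $K$ be the stabilizer of this flag in $H$. The diagonal parts of the elements of $C'$ are the $(1,t,t^{-1})$. Those of $C$ are the $(s,s^{-1},1)$ or the $(s,1,s^{-1})$. Together they generate all diagonal matrices in $S$.

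\emph{Step 3.} Put $N=K\cap U$, and choose $s\in k^*$ with $s^3\ne1$. The image of $N$ in $U/Z(U)\cong k\oplus k$ is invariant under all diagonal matrices. The element $\diag(s,s,s^{-2})$ is trivial on one summand and not on the other, so this image is a sum of some of the two summands. Similarly $N\cap Z(U)$ is $1$ or $Z(U)$.

An element $c\ne1$ of $C$ has three distinct eigenvalues. So $v\mapsto[c,v]$ is bijective on $NZ(U)/Z(U)$ and on $N\cap Z(U)$. Using the first of these and then the second, we find that every element of $cN$ is $N$-conjugate to $c$. As $K/N$ is abelian, it follows that $K=C_K(c)N$. By Step 2, $K$ contains the maximal torus $C_S(c)=C_S(C)$.

By conjugation and symmetry we may assume $C_S(A)\le H$. Then $H$ contains $d=\diag(s,s,s^{-2})$, now written in the original basis. It normalizes $S_2$, and hence normalizes $B$ by \eqref{eq:meet}. But $d$ acts on the line $e_2e_3$ with multiplier $s^3$, and $s^6\ne1$. So the only frame it stabilizes is $\{e_2,e_3\}$. Thus $B$ is diagonal, a contradiction.
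\end{proof}

\begin{lemma}
We have $|k|\ne4$.
\end{lemma}
\begin{proof}
Assume $k=\FF_4$. Call $X_i$ \emph{tangent} if its two frames have a point in common, and denote that root group by $U_i$. The group induced by $H$ on $X_1\cong\mathrm{Alt}_5$ is generated by two distinct subgroups of order $3$. It is $\mathrm{Alt}_4$ if $X_1$ is tangent and $\mathrm{Alt}_5$ otherwise.

Suppose that neither $X_2$ nor $X_3$ is tangent. Rescale the basis so that $e_1+e_2$ and $e_2+e_3$ are the points lying in neither frame. Then $A,B\le\SL_3(2)$, and they fix no common point or line over $\FF_2$. So $H$ is $\SL_3(2)$ or has order $21$. Neither group maps onto $\mathrm{Alt}_4$ or $\mathrm{Alt}_5$. By symmetry at least two vertices are tangent, say $X_2$ and $X_3$.

Let $\Delta$ be the diagonal subgroup of $S$, of order $9$. Identifying $U_2,U_3$ with root groups of $S$, we have $H\le\Delta\gen{U_2,U_3}$, and $\gen{U_2,U_3}$ is a $2$-group. So $H$ is soluble and $X_1$ is tangent as well. Moreover $H$ projects onto $\Delta$. It thus contains a Sylow $3$-subgroup of $\Delta\gen{U_2,U_3}$, and hence contains $Z(S)$. Since $\mathrm{Alt}_4$ has trivial center, $Z(S)$ acts trivially on $X_1$. The same holds for the other two edges. After factoring out the center of $\gen{X_1,X_2,X_3}$ we may therefore assume $\gen{X_i,X_j}\cong\PSL_3(4)$ for all $i\ne j$.

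The image of $\Delta$ now has order $3$, so $N_{X_i}(X_j)=N_{X_j}(X_i)$. Consequently
\[U_1\le\gen{N_{X_1}(X_2),N_{X_1}(X_3)}=\gen{N_{X_2}(X_1),N_{X_3}(X_1)}.\]
The right side is the image of $H$, whose $2$-elements lie in $\gen{U_2,U_3}$. By symmetry, $\gen{U_1,U_2}=\gen{U_1,U_3}=\gen{U_2,U_3}$. Hence $\gen{X_1,U_2}=\gen{X_1,U_3}$. Call this group $L$. Computing in $\gen{X_1,X_2}$ gives $L=O_2(L)\rtimes X_1$ with $U_2\le O_2(L)$. Computing in $\gen{X_1,X_3}$ gives $U_3\le O_2(L)$. Then $U_1\le O_2(L)\cap X_1=1$, which is absurd.
\end{proof}

\section{Exceptional systems}\label{sec:exc}
From here on $\operatorname{char}k\ne2$, so that $k=\FF_5$ or $|k|\ge7$. In this section $\Omega$ is an exceptional system, not assumed to be finite.

\subsection{The Fano plane}
Two frames are \emph{harmonic} if the involutions in their full tori are distinct and commute. Equivalently, they are $\{0,\infty\}$ and $\{1,-1\}$ in a suitable coordinate. Each involution then interchanges the points of the other frame. By Lemma~\ref{lem:pair}(d), the two frames at a vertex of an exceptional triangle are harmonic.

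By the same lemma, $Z=\gen{z_X\mid X\in\Omega}$ is an elementary abelian $2$-group that acts on each $X\in\Omega$ through $\PGL(X)$. Let $R$ be the subgroup of $Z$ centralizing every member of $\Omega$.

\begin{lemma}\label{lem:fano}
We have $|Z/R|=8$. For every $X\in\Omega$ we have $z_X\notin R$ and $C_Z(X)=R\gen{z_X}$.
\end{lemma}
\begin{proof}
For adjacent $X,Y$ put $R_{XY}=C_Z(X)\cap C_Z(Y)$. Let $\{X,Y,W\}$ be an exceptional triangle. Elementary abelian $2$-subgroups of $\PGL_2(k)$ have order at most $4$, so $|Z:C_Z(X)|=4$. By Lemma~\ref{lem:pair}(b), an element of $C_Z(X)$ fixes $F_Y^X$ pointwise, and so acts on $Y$ as $1$ or as $z_X$. Hence $C_Z(X)=R_{XY}\times\gen{z_X}$ and $|Z:R_{XY}|=8$. For the same reason an element of $R_{XY}$ fixes $F_W^X$ and $F_W^Y$ pointwise, and so centralizes $W$. Thus $R_{XY}=R_{XW}=R_{YW}$.

Let $V$ be any neighbour of $X$. Then $F_X^V$ differs from $F_X^Y$ or from $F_X^W$. By Lemma~\ref{lem:triangle}, $\{X,Y,V\}$ or $\{X,W,V\}$ is an exceptional triangle, and so $R_{XV}=R_{XY}$. By connectedness every edge lies in an exceptional triangle and all the groups $R_{XY}$ coincide. They therefore equal $R$.
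\end{proof}

We regard the non-trivial elements of $Z/R$ as the points of a Fano plane and call $z_XR$ the \emph{colour} of $X$. The members of one colour form a \emph{class}. Lemmas~\ref{lem:fano} and~\ref{lem:pair}(d) give the following rules.
\begin{itemize}
\item Two members are adjacent if and only if their colours differ.
\item For neighbours $Y,W$ of $X$, we have $F_X^Y=F_X^W$ if and only if the colours of $X,Y,W$ lie on a line.
\item If $-1$ is not a square, then exactly three colours occur.
\end{itemize}
For the last rule, note that among any four points of the Fano plane there is one that is joined to the others by three different lines. On a member of that colour, each of the three involutions $x\mapsto-x$, $x\mapsto1/x$, $x\mapsto-1/x$ induced by $Z$ would have fixed points.

\subsection{Basic systems}
For an exceptional triangle $\{X,Y,W\}$ put
\[H(X,Y;W)=\gen{D_X^W,D_Y^W}.\]
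This subgroup of $\gen{X,Y}$ normalizes $W$.

\begin{lemma}\label{lem:H}
Let $|k|\ge7$. Then $H(X,Y;W)$ induces $\PGL(W)$ on $W$. In a suitable chart for $X,Y$, the tori $D_X^W$ and $D_Y^W$ generate $\SO(x^2-y^2+z^2)$. In particular, $H(X,Y;W)$ contains a Weyl element of $F_{X+Y}^X$.
\end{lemma}
\begin{proof}
We first show that the full tori $T_1$ of $\{0,\infty\}$ and $T_2$ of $\{1,-1\}$ generate $\PGL_2(k)$. The group $L=\gen{T_1,T_2}$ is transitive on the line. If it is $2$-transitive, then it is $3$-transitive because it contains $T_1$, and we are done. Otherwise the stabilizer $L_\infty$ fixes $0$, and $\mu(g\infty)=g0$ defines a map $\mu$ without fixed points that commutes with $L$. As $T_2$ fixes $\mu(1)$, we have $\mu(1)=-1$, and so $\mu(x)=-x$ on $k^*$. Also $\mu$ agrees with the element $x\mapsto1/x$ of $T_2$ at $\infty$, hence at all $x\ne\pm1$. Thus $x^2=-1$ for all $x\in k\setminus\{0,\pm1\}$, contrary to $|k|\ge7$. The first assertion now follows from Lemma~\ref{lem:pair}(a).

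Since the frames are harmonic, we can rescale the basis so that the tori $A\le S_1$ and $B\le S_2$ corresponding to $D_X^W$ and $D_Y^W$ have eigenvectors $e_1\pm e_2$ and $e_2\pm e_3$. They then preserve $Q=x^2-y^2+z^2$. Identify $\SO(Q)$ with $\PGL_2(k)$ by its action on the conic $Q=0$. Then $A$ and $B$ are full tori whose involutions are distinct and commute, so they generate $\SO(Q)$. This group contains the element $e_1\mapsto e_3$, $e_2\mapsto e_2$, $e_3\mapsto-e_1$ of $S_3$.
\end{proof}

\begin{definition}
An exceptional system is \emph{basic of type $n$}, where $1\le n\le3$, if it has exactly three classes, of sizes $n,1,1$.
\end{definition}

\begin{lemma}\label{lem:basic}
Every isomorphism between the graphs of two basic systems is induced by an isomorphism of systems.
\end{lemma}
\begin{proof}
Let $\cA_\delta$ be the amalgam of a basic system with classes $\{1,\dots,n\}$, $\{i\}$, $\{j\}$. We use \eqref{eq:iso} to bring $\delta$ to a normal form. Let $\sigma_{uv}$ be the image of $\delta_{uv}$ in $\PGaL_2(k)/\PGL_2(k)=\Aut(k)$. Using $g_i,g_j$ and then $a_{ir},a_{jr}$, we arrange that $\sigma_{ij}=\sigma_{ji}=\sigma_{ir}=\sigma_{jr}=1$ for $1\le r\le n$.

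We claim that $\sigma_{ri}=\sigma_{rj}$. There is nothing to prove for $\FF_5$, so let $|k|\ge7$. In the notation of the previous proof, the subgroup $\gen{A,B}=\SO(Q)\cong\PGL_2(k)$ of $G_{ij}$ acts on $G_r$ through a surjection onto $\PGL_2(k)$. Proper quotients of $\PGL_2(k)$ are abelian, so this is an automorphism of $\PGL_2(k)$. Let $\tau$ be its field automorphism. An element of $A$ with eigenvalues $s,s^{-1},1$ has multiplier $s^{\pm1}$ on the conic, and hence multiplier $\tau(s)^{\pm1}$ on the projective line of $G_r$. Computing in $G_{ir}$ instead, we find the multiplier $\sigma_{ri}^{-1}(s)^{\pm1}$. So $\sigma_{ri}\tau$ fixes or inverts each $s\in k^*$. A group is not the union of two proper subgroups, so $\sigma_{ri}\tau=1$ by \eqref{eq:inv}. Using $B$ we get $\sigma_{rj}\tau=1$, and the claim follows.

Using $g_r$, we may now assume that every $\delta_{uv}$ lies in $\PGL_2(k)$. The coset $T\delta_{uv}$ is then determined by the ordered frame $\delta_{uv}^{-1}(0,\infty)$. The frame $F_i^r$ does not depend on $r$. Taking $a_{ir}=\omega$ where necessary, we make its ordering independent of $r$ too, and we do the same at $j$. Now each vertex carries just two ordered frames, and they are harmonic. A suitable $g_u\in\PGL_2(k)$ takes them to $(0,\infty)$ and $(1,-1)$, in whichever order we prescribe. The result does not depend on the system.
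\end{proof}

\subsection{The closure}
Let $X\ne X'$ have the same colour and let $Y$ have another colour. If $w,w'$ are Weyl elements of $F_X^Y,F_{X'}^Y$, then they commute, and
\[Y^{ww'}=X'+(X+Y).\]
This group has central involution $z_Xz_{X'}z_Y\in z_YR$.

\begin{definition}
If $-1$ is a square in $k$, the \emph{successors} of $\Omega$ are the groups $X+Y$ with $X,Y\in\Omega$ adjacent. If it is not, they are the groups $X'+(X+Y)$ just described. We call $\Omega$ \emph{closed} if it contains its successors.
\end{definition}

In both cases a closed system contains all the groups $X'+(X+Y)$. The central involution of a successor lies in $Z\setminus R$, so a successor has a colour.

\begin{lemma}\label{lem:other}
A successor $Y^*$ forms a standard pair with every $V\in\Omega$ of a different colour.
\end{lemma}
\begin{proof}
Let $-1$ be a square and $Y^*=X+Y$. If $V$ has the colour of $X$, then a Weyl element of $F_X^Y$ normalizes $V$ and conjugates the standard pair $V,Y$ to $V,Y^*$. The colour of $Y$ is treated symmetrically. Otherwise $\{X,Y,V\}$ is an exceptional triangle. An element of order $4$ in $D_X^V$ is then a Weyl element of $F_X^Y$ that normalizes $V$, and we conclude as before.

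Now let $-1$ be a non-square and $Y^*=Y^{ww'}$. If $V$ has the colour of $X$, then $ww'$ normalizes $V$. Otherwise $\{X,Y,V\}$ is an exceptional triangle. Since $|k|\ge7$, Lemma~\ref{lem:H} gives a Weyl element $u$ of $F_{X+Y}^X$ that normalizes $V$. Conjugating $F_Y^X=F_Y^{X'}$ by $w$ gives $F_{X+Y}^X=F_{X+Y}^{X'}$. So $u$ conjugates the standard pair $V,X'$ to $V,Y^*$.
\end{proof}

Suppose that $Y'\in\Omega$ has the same colour as $Y^*$. By Lemma~\ref{lem:pair}(d),
\begin{equation}\label{eq:same}
D_V^{Y^*}=D_V^{Y'}\quad\text{for every $V\in\Omega$ of another colour.}
\end{equation}
In particular a triangle $\{V,W,Y^*\}$ is exceptional if $\{V,W,Y'\}$ is.

Let $\ell$ be the line through the colours of $X$ and $Y$. For $V\in\Omega$ with colour on $\ell$, let $F_V$ and $D_V$ be the frame and the torus that $V$ receives from its neighbours with colour on $\ell$. The group $T_\ell$ generated by these tori normalizes each such $V$ and fixes $F_V$ pointwise. Put $F_{Y^*}=F_{Y^*}^X$ and $D_{Y^*}=D_{Y^*}^X$. An element normalizing both members of a standard pair normalizes their sum. So, by Lemma~\ref{lem:pair}(b),(c),
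\begin{equation}\label{eq:Tl}
T_\ell\text{ normalizes }Y^*,\text{ fixes }F_{Y^*}\text{ pointwise, and contains }D_{Y^*}.
\end{equation}

The field $\FF_5$ needs its own argument, since there two harmonic full tori generate only $\mathrm{Sym}_4$. Case 1 below is a weak commutativity computation of the kind studied in \cite{Si}.

\begin{lemma}\label{lem:five}
Let $k=\FF_5$, and let the colours of $X_1,X_2,X_3\in\Omega$ be the three points of a line $\ell$. Then $X_1+X_2$ equals $X_3$ or commutes with it.
\end{lemma}
\begin{proof}
Put $X_3'=X_1+X_2$ and $X_1'=X_2+X_3$. Take $W\in\Omega$ with colour not on $\ell$. For $r=1,3$ let $h_r$ generate $D_W^{X_r}$. By \eqref{eq:same} it normalizes both $X_r$ and $X_r'$. Let $X$ be either of these groups. In a suitable coordinate, $F_X^W=\{0,\infty\}$ and $F_X=\{\pm1\}$, and $h_r$ moves $F_X$ to $\{\pm2\}$, which is harmonic to $F_X$. Hence
\begin{equation}\label{eq:weyl}
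\text{if $a$ generates $D_X$, then $a^{h_r}$ is a Weyl element of $F_X$.}
\end{equation}

Choose $U_r\in F_{X_r}$, and write $D_{X_r}=\{d_r(t)\}$ so that $d_r(t)$ acts on $U_r$ as $t^2$. For $s\ne r$ it acts on $U_s$ as $t^{\vep_{rs}}$, where $\vep_{rs}=1$ if $U_r$ and $U_s$ commute and $\vep_{rs}=-1$ otherwise. The sign $\vep=\vep_{12}\vep_{13}\vep_{23}$ does not depend on the choices. We arrange that $\vep_{12}=-1$ and $\vep_{13}=1$. Then $U_3'=[U_1,U_2]$ lies in $F_{X_3'}$, and $D_{X_3'}=\{d_1(t)d_2(t)\}$. Moreover $d_1(t)d_2(t)$ acts on $U_3$, and $d_3(t)$ acts on $U_3'$, as $t^{1-\vep}$.

We also use the following fact about $S$. If $X,Y$ is a standard pair, $U\in F_Y^X$ and $w$ is a Weyl element of $F_X^Y$, then $UU^w=U\times U^w$ is a natural module for $X$.

\emph{Case 1: $\vep=1$.} Then $D_{X_3}$ centralizes $X_3'$ and $D_{X_3'}$ centralizes $X_3$. By symmetry the same holds for $X_1$ and $X_1'$. By \eqref{eq:weyl}, for $r=1,3$ there are Weyl elements $w_r$ of $F_{X_r}$ and $w_r'$ of $F_{X_r'}$ that centralize $X_r'$ and $X_r$ respectively.

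Let $x$ generate $U_3$, and put $y=x^{w_1}$, $x'=x^{w_1'}$ and $y'=x^{w_1w_1'}$. The groups $\gen{x,y}$ and $\gen{x,x'}$ are natural modules for $X_1$ and $X_1'$. So they are abelian, as are their conjugates $\gen{x',y'}$ and $\gen{y,y'}$. Thus $\gen{x,y'}$ commutes with $\gen{y,x'}$. Choose $g\in X_1$ with $x^g=xy$. Since $g$ commutes with $w_1'$, we have $x'^g=x'y'$, and therefore
\[1=[x,x']^g=[xy,y'x']=[x,y'][y,x'].\]
Exchanging the roles of $X_1$ and $X_1'$ gives $1=[x,y'][x',y]$. Hence $c=[x,y']$ satisfies $c^2=1$. Also $c\in\gen{y,x'}$ commutes with $x$, so $c^5=[x^5,y']=1$. Thus $c=1$.

By Lemma~\ref{lem:pair}(c), $x'$ generates a member of $F_{X_2}$ and $y'$ generates a member of $F_{X_3'}$. Conjugating $[x,y']=1$ by $w_3'$ shows that $x$ centralizes $X_3'$. Conjugating by $w_3$ then shows that $X_3$ centralizes $X_3'$.

\emph{Case 2: $\vep=-1$.} Then $U_3$ commutes with $U_1$ and $U_2$, hence with $U_3'$. The elements $a=d_3(2)$ and $a'=d_1(2)d_2(2)$ of $T_\ell$ both invert $U_3$ and $U_3'$. So $\alpha=a^{-1}a'$ is central in $L=\gen{X_3,X_3'}$. Put $w=a^{h_3}$ and $w'=a'^{h_3}$. These are Weyl elements by \eqref{eq:weyl}. The element $\beta=w^{-1}w'=\alpha^{h_3}$ is also central in $L$, and $\beta^2=z_{X_3}z_{X_3'}\in R$.

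Let $U\in F_{X_1}$. Then $N=UU^w$ and $N'=UU^{w\beta}$ are natural modules for $X_3$ and $X_3'$. In particular $U$ commutes with $(U^w)^\beta$. As $X_3$ is $2$-transitive on the six subgroups of order $5$ in $N$, each of them commutes with the $\beta$-conjugates of the other five. Hence $[N,N^\beta]=1$. Since $\beta^2$ centralizes $N$, we see that
\[P=NN^\beta=N'N'^\beta\]
is an $\FF_5L$-module. It is a sum of natural modules for $X_3$, and also for $X_3'$.

We compute in $\operatorname{End}(P)$. There $a^2=w^2=-1$ and $aw=-wa$. The two root groups of $X_3$ normalized by $w$ are $1+\FF_5\,a(1\pm2w)$, and the analogous formula holds for $X_3'$. Now $U_3^{h_3}$ and $U_3'^{h_3}$ are such root groups, and they commute. Cancelling the central unit $\alpha$, we find that $a(1+\rho)$ commutes with $a(1+\gamma\rho)$ for some $\rho=\pm2w$ and $\gamma=\pm\beta$. Since $\rho^2=1$, the two products are
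\[-(1-\gamma)(1-\rho)\quad\text{and}\quad-(1-\gamma)(1+\rho).\]
Hence $\gamma=1$. So $\beta$ acts on $P$ as $\pm1$, and $U^w=U^{w'}$. This holds for both $U\in F_{X_1}$, so $X_1+X_3=X_1+X_3'$. By Lemma~\ref{lem:pair}(c), $X_3=X_3'$.
\end{proof}

\begin{proposition}\label{prop:succ}
If $Y^*$ is a successor of $\Omega$, then $\Omega\cup\{Y^*\}$ is a system.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:other} it remains to show that every $Y'\in\Omega$ with the colour of $Y^*$ equals $Y^*$ or commutes with it. For $k=\FF_5$ this is Lemma~\ref{lem:five}, so let $|k|\ge7$.

Choose an exceptional triangle $\{V,W,Y'\}$ in $\Omega$. By \eqref{eq:same}, $H(V,W;Y')=H(V,W;Y^*)$. By Lemma~\ref{lem:H} this group $H$ induces $\PGL(Y')$ on $Y'$ and $\PGL(Y^*)$ on $Y^*$. So $Y'$ and $Y^*$ are generated by the $H$-conjugates of $D_{Y'}$ and $D_{Y^*}$ respectively. By \eqref{eq:Tl}, these two tori normalize both groups. Hence $Y'$ and $Y^*$ normalize each other. If they are distinct, then $[Y',Y^*]\le Y'\cap Y^*$ is central in both. As they are perfect, the three subgroups lemma shows that they commute.
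\end{proof}

Adjoining successors repeatedly, and taking unions of chains, we obtain a smallest closed system $\overline\Omega\supseteq\Omega$, the \emph{closure} of $\Omega$. It has the same $Z$ and $R$, and each of its members is conjugate in $\gen\Omega$ to a member of $\Omega$.

\begin{lemma}\label{lem:extend}
An isomorphism $\Omega\to\Omega'$ of exceptional systems extends to an isomorphism $\overline\Omega\to\overline{\Omega'}$ that commutes with the formation of successors.
\end{lemma}
\begin{proof}
The graphs of the given isomorphisms $X\to X'$ form an exceptional system $\Theta$ in $\gen\Omega\times\gen{\Omega'}$. Each of the two projections is injective on the members of $\Theta$, hence on their conjugates, and hence on the members of $\overline\Theta$. It therefore takes charts to charts and commuting pairs to commuting pairs. In particular it keeps distinct members distinct and respects successors. So the projections map $\overline\Theta$ isomorphically onto $\overline\Omega$ and $\overline{\Omega'}$.
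\end{proof}

\begin{lemma}\label{lem:size}
Let $\Omega$ be closed. It has seven classes if $-1$ is a square and three otherwise. All classes have the same size, which is at most $4$.
\end{lemma}
\begin{proof}
The first statement follows from $z_{X+Y}=z_Xz_Y$ and the rules after Lemma~\ref{lem:fano}. Let $X_1,\dots,X_s$ be distinct members of one class, let $Y$ lie in another, and let $w_r$ be a Weyl element of $F_{X_r}^Y$. The star $\{Y,X_1,\dots,X_s\}$ is a tree with property (D), so by Section~\ref{sec:D} its amalgam is the one with $\delta=1$. We can thus parametrize its tori as $d(t)\in Y$ and $d_r(t)\in X_r$ so that they act on a root group $U\in F_Y^{X_1}$ as $t^2$ and $t^{-1}$, and so that, with $w=w_1\cdots w_s$,
\begin{equation}\label{eq:star}
w\,d(t)\,w^{-1}=d(t)\,d_1(t)\cdots d_s(t).
\end{equation}
Then $d(t)$ acts on $U^w$ as $t^{2-s}$, and on the opposite root group of $Y^w$ as $t^{s-2}$.

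For $s=2$ it centralizes $Y^w$, so $Y^w\ne Y$. Applied to $w_rw_{r'}^{-1}$, this shows that the groups $Y^{w_r}$ are pairwise distinct. Their conjugates by $w_1^{-1}$ are $s$ distinct members of the class of $Y$. For $s=4$, the group $Y^w$ lies in the class of $Y$ and is not centralized by all $d(t)$. Hence
\begin{equation}\label{eq:four}
Y^{w_1w_2w_3w_4}=Y.
\end{equation}
A fifth member $X_5$ would now give $Y^{w_4}=Y^{w_5}$, a contradiction.
\end{proof}

\section{Completions in the spin group}\label{sec:spin}
Let $V$ be the quadratic space over $k$ with orthogonal basis $\{v_a\mid a\in\FF_2^3\}$ and $q(v_a)=(-1)^{a_1+a_2+a_3}$. It is hyperbolic, so $\Spin(V)$ is the split group $\Spin_8(k)$. For $\Pi\subseteq\FF_2^3$, let $V_\Pi$ be the span of the $v_a$ with $a\in\Pi$, and let $\pm v_\Pi$ be their product in the Clifford algebra.

If $\Pi$ is one of the $14$ affine planes, then $\pm v_\Pi$ are involutions in $\Spin(V)$. These involutions commute, since two planes meet in an even number of points. Together with the central subgroup $\{\pm1,\pm v_{\FF_2^3}\}$ they form an elementary abelian group of order $32$. We take this group for $M$ and the central subgroup for $M_0$. The non-trivial cosets of $M_0$ correspond to the seven pairs of parallel planes.

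If $-1$ is a square, put $\Sigma=M\setminus M_0$. Otherwise let $\Sigma$ be the union of the three cosets belonging to the planes $a_r=\text{const}$, $r=1,2,3$.

\begin{proposition}\label{prop:model}
There is a closed exceptional system $\{X_u\mid u\in\Sigma\}$ in $\Spin(V)$ in which $X_u$ has central involution $u$. For this system $Z=M$ and $R=M_0$.
\end{proposition}
\begin{proof}
Call $d\in\FF_2^3\setminus\{0\}$ \emph{split} if $-1$ is a square or $d$ is a standard basis vector. For such $d$, the space $V$ is the orthogonal sum of the four hyperbolic planes $\gen{v_a,v_{a+d}}$. This decomposition defines a split maximal torus, with roots $\pm\epsilon_r\pm\epsilon_s$. An affine plane $\Pi$ parallel to $d$ is the union of two of the four pairs, say those numbered $r$ and $s$. Then $\Spin(V_\Pi)\cong\SL_2(k)\times\SL_2(k)$, and the two factors are the rank one groups of the roots $\epsilon_r-\epsilon_s$ and $\epsilon_r+\epsilon_s$. The center of $\Spin(V_\Pi)$ is $\{\pm1,\pm v_\Pi\}$ and each factor is faithful on $V_\Pi$. So the central involutions of the factors are $v_\Pi$ and $-v_\Pi$. We let $X_u$ be the factor containing $u$. It does not depend on $d$.

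The planes belonging to any two cosets in $\Sigma$ are parallel to a common split $d$. The corresponding groups $X_u$ are therefore rank one groups for a single torus. Equal or disjoint planes give orthogonal roots, and so commuting groups. Planes meeting in two points give roots spanning a system $A_2$, and so a standard pair. Thus we have a system. A successor is a rank one group for the same torus as the groups defining it, and its central involution lies in $\Sigma$. So it is one of the $X_u$.

It remains to exhibit an exceptional triangle. Let $u_r=v_{\Pi_r}$, where $\Pi_r$ is the plane $a_r=0$. The two eigenspaces of $u_2u_3$ on $V_{\Pi_1}$ are non-degenerate of dimension $2$. Their orthogonal groups are soluble, so $X_{u_1}$ does not stabilize them. Hence $u_2$ and $u_3$ act differently on $X_{u_1}$, and the triangle is exceptional. Finally $M_0\le R$, and equality holds by Lemma~\ref{lem:fano}.
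\end{proof}

We identify $X_u$ with $u$. Forming successors then amounts to multiplying in $M$. A basic subset $B=\{u_1,\dots,u_n,v,v'\}$ of $\Sigma$ is independent, and $\gen B\cap M_0$ is generated by the $u_1u_r$ and has order $2^{n-1}$. The closure of $B$ lies in $\gen B\cap\Sigma$ and contains $v(\gen B\cap M_0)$. By Lemma~\ref{lem:size},
\begin{equation}\label{eq:closure}
\overline B=\gen B\cap\Sigma,\quad\text{with classes of size }2^{n-1}.
\end{equation}

\begin{proposition}\label{prop:embed}
Every closed exceptional system $\Omega$ is the closure of a basic subsystem, and is isomorphic to a subsystem of $\Sigma$.
\end{proposition}
\begin{proof}
Let $m\le4$ be the size of the classes and put $n=\min(m,3)$. Choose a basic subsystem $\Omega_0\subseteq\Omega$ of type $n$. By Lemmas~\ref{lem:basic} and~\ref{lem:extend}, $\overline{\Omega_0}\cong\overline B$ for a basic subset $B\subseteq\Sigma$ of type $n$. So $\overline{\Omega_0}\subseteq\Omega$ has as many classes as $\Omega$, and by \eqref{eq:closure} they have size $2^{n-1}\ge m$. Hence $\overline{\Omega_0}=\Omega$.
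\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Every labelling allowed in the statement is equivalent to one with values in $\Sigma$, and every labelling with values in $\Sigma$ is allowed. For such a labelling $\lambda$, let $\cA(\lambda)$ be the amalgam of the system $\{X_{\lambda(i)}\mid i\in I\}$. It has diagram $\Gamma$ by (L1), it is exceptional by (L2), and it has a non-trivial completion inside $\Spin(V)$.

Conversely, let $\cA$ be an exceptional CT-structure, and take its system in a non-trivial completion. Applying Proposition~\ref{prop:embed} to the closure of this system, we get $\cA\cong\cA(\lambda)$ for some labelling $\lambda\colon I\to\Sigma$.

Finally, let $\lambda,\lambda'\colon I\to\Sigma$ be labellings, and write $\overline{\lambda(I)}=\overline B$ with $B$ basic. Suppose first that $\lambda'=g\lambda$, where $g\in\Aut(M)$ stabilizes $M_0$. Then $g$ stabilizes $\Sigma$, and $g(B)$ is basic. By Lemmas~\ref{lem:basic} and~\ref{lem:extend} there is an isomorphism of systems $\overline B\to\overline{g(B)}$ that agrees with $g$ on $B$ and respects successors. It therefore agrees with $g$ on $\overline B$, and restricts to an isomorphism $\cA(\lambda)\to\cA(\lambda')$.

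Suppose instead that $\cA(\lambda)\cong\cA(\lambda')$. Lemma~\ref{lem:extend} gives an isomorphism $\theta\colon\overline B\to\overline{\lambda'(I)}$ that respects successors and satisfies $\theta\lambda=\lambda'$. The set $\theta(B)$ is basic. In any basic set, $u_1,v,v'$ generate a complement to $M_0$, and the $u_1u_r$ with $r>1$ are independent in $M_0$. So some $g\in\Aut(M)$ stabilizing $M_0$ agrees with $\theta$ on $B$. It then agrees with $\theta$ on $\overline B$, whence $\lambda'=g\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spin}]
We use the Curtis-Tits theorem for $D_4$: the group $\Spin_8(k)$ is the universal completion of the amalgam of rank one and rank two subgroups attached to a base of its root system (\cite{Cur,Ti74}; see \cite[Theorem~1]{Tim}).

Let $G$ be the universal completion of $\cA(\lambda)$, and let $\Omega$ be the closure of the system in $G$. Since $\lambda(I)$ generates $M$, its closure is $\Sigma$, by Proposition~\ref{prop:embed} and \eqref{eq:closure}. As in the proof of Lemma~\ref{lem:extend}, the natural map $G\to\Spin(V)$ takes $\Omega$ isomorphically onto $\Sigma$.

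Choose a class $\{X_1,\dots,X_4\}$ of $\Omega$ and an exceptional triangle $\{X_1,Y,W\}$, and put $L=\gen{X_1,X_2,X_3,Y}$. The images of these four groups in $\Spin(V)$ are the rank one groups of a base of $D_4$. By the Curtis-Tits theorem, $L\to\Spin(V)$ is an isomorphism. By \eqref{eq:closure}, $\Omega$ is the closure of $\{X_1,X_2,X_3,Y,W\}$. So it suffices to prove $W\le L$.

The class of $Y$ consists of $Y$ and the groups $X_r+(X_s+Y)$ with $r<s\le3$, so it lies in $L$. Exchanging the roles of the two classes gives $X_4\le L$. Now apply \eqref{eq:star} and \eqref{eq:four} with $W$ in place of $Y$. They show that $d_1(t)\cdots d_4(t)$ lies in $W\cap L$. This element acts on a root group of $W$ as $t^{-4}$, so for some $t$ it is not central in $W$, because $|k|\ge7$. The group $H(X_1,Y;W)\le L$ normalizes $W\cap L$ and induces $\PGL(W)$ on $W$. Hence $W\cap L$ is a non-central normal subgroup of $W$, and $W\le L$.
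\end{proof}

\end{document}
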